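\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{titlesec}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Thm}[subsection]{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\pref}[1]{\textnormal{(\ref{#1})}}

\begin{document}

\title{\large \textbf{Stability of commutation for operations on finite sets}}
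\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that commutation with an operation between finite sets is stable, with a bound that is polynomial in the error and independent of the arity. If functions $f_0,\dots,f_m$ of $n$ variables commute with a fixed $m$-ary operation $g$ on all but an $\eps$ fraction of the $n\times m$ matrices, then they lie within distance $C\eps^c$ of functions that commute with $g$ exactly. This extends the theory of \textit{approximate polymorphisms} of Boolean operations to all finite alphabets, and it improves the known bounds already for two-element alphabets. We deduce that the \textit{commutant} of every Taylor operation is stable in the same sense, and we exhibit an operation whose commutant admits no polynomial bound. The proofs rest on reading commutation as the statement that the fixed operation $g$ is a homomorphism.
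\end{abstract}

\section{Introduction}

Two operations $g:A^m\to A$ and $f:A^n\to A$ provide two ways of collapsing an $n\times m$ matrix over $A$ to a single element. One can apply $g$ to each row and then $f$ to the resulting column, or one can apply $f$ to each column and then $g$ to the resulting row. In the terminology of Lucyshyn-Wright \cite{LW}, these are the two \textit{Kronecker products} of $f$ and $g$. The operations \textit{commute} when their Kronecker products are equal, and the operations that commute with $g$ form its \textit{commutant}. When $A$ is finite, we can ask instead that the Kronecker products agree on most matrices, and we call the proportion of exceptional matrices the \textit{defect}. The \textit{stability problem} asks whether a small defect forces $f$ to be close to an exact solution, with a bound that may depend on $g$ but not on $n$.

Several well-known problems in property testing and judgement aggregation are of this form, as the following table indicates.
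\begin{center}
\begin{tabular}{|p{29ex}|p{49ex}|}
\hline
Operation $g$ & Stability problem\\ \hline\hline
addition modulo $2$ & linearity testing \cite{BLR}\\ \hline
multiplication in a group & homomorphism testing \cite{BLR,BCLR}\\ \hline
Boolean conjunction & testing of conjunctions, and approximate judgement aggregation \cite{PRS,Ne,FLMM}\\ \hline
any Boolean operation & approximate polymorphisms \cite{CFMMS}\\ \hline
\end{tabular}
\end{center}
Since $g$ need not preserve the uniform distribution, the outer occurrence of $f$ is in general tested on different inputs from the inner ones, and must be allowed to be a different function. It is then natural to allow a different function in each column as well, so that the equation becomes
$$f_0\bigl(g(x_1),\dots,g(x_n)\bigr)=g\bigl(f_1(x^1),\dots,f_m(x^m)\bigr),$$
where $x_i$ and $x^j$ denote the rows and columns of a matrix $x$. We call $(f_0,\dots,f_m)$ a \textit{system} \pref{def:system}. The exact solutions are also known as \textit{generalized polymorphisms} \cite{CF,AF}.

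Filmus, Lifshitz, Minzer and Mossel \cite{FLMM} proved stability for conjunction, and Chase, Filmus, Minzer, Mossel and Saurabh \cite{CFMMS} proved it for every Boolean operation. Alekseev and Filmus \cite{AF} extended the theory to all Boolean predicates and all distributions of full support. They also treat larger alphabets, but under a flexibility hypothesis that the graph of an operation does not satisfy. This work leaves two questions open for operations. Does stability hold over every finite alphabet? And is the distance to an exact solution bounded by a power of the defect? The bounds in \cite{FLMM} are weaker than polynomial, and those in \cite{CFMMS,AF} pass through a regularity lemma.

In the present paper we answer both questions affirmatively for systems. For every operation $g$ between finite sets there are constants $C,c>0$ such that every system of defect $\eps$, of any arity, lies within distance $C\eps^c$ of a system that commutes exactly \pref{thm:main}. The entries of the matrix may have any fixed distributions of full support, provided that they are independent. A bound that is linear in $\eps$ is impossible \pref{exa:and}.

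We then ask whether equal functions can be kept equal. We call $g$ \textit{linked} if, for each $j$, no nonconstant function of its $j$-th argument can be recovered from its value \pref{def:linked}. For linked $g$ we can arrange that $f_1=\dots=f_m$ remains true, and this gives a polynomial bound in the theorem of \cite{CFMMS} for every Boolean operation \pref{cor:bool}. If a linked operation is idempotent or preserves the given distribution, then we can keep $f_0$ equal to the other functions too, so that the commutant itself is stable \pref{thm:commutant}. This applies to all Taylor operations and all quasigroups. Some hypothesis is needed here, for there is a ternary operation on $560$ elements whose commutant admits no polynomial bound \pref{thm:counter}. We do not decide whether the commutants of operations that are not linked satisfy some weaker bound \pref{rem:open}.

Our method comes from \cite[\S\S 5--7]{LW}, where commutation is shown to be symmetric and is identified with the property of being a homomorphism. In property testing one regards the unknown function as an approximate homomorphism for $g$. We take the opposite reading, in which the unknown functions are the algebraic structure and the \textit{fixed} operation $g$ is the homomorphism. The condition is then that the unknown functions respect the kernel of $g$, and this can be checked one row at a time \pref{thm:hom}. Outside a set of coordinates of logarithmic size, we find that a change of one row acts on the values of each $f_j$ by a permutation, and that these permutations satisfy exact identities \pref{thm:transitions}. The main step is to pass from one row to all rows at once without accumulating $n$ errors. For this we show that the accumulated error can never lie in a certain interval \pref{thm:gap}. As it grows only in small steps, it remains below that interval.

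The general plan of isolating some exceptional coordinates and discarding unlikely behaviour is present in \cite{CFMMS,AF}. Our bound on the number of exceptional coordinates is the entropy argument for Chang's inequality \cite{IMR}, and our counterexample follows the familiar use of the Ruzsa--Szemer\'edi graphs \cite{RS} for lower bounds in property testing \cite{Al}. We use neither a regularity lemma nor a classification of the exact solutions.

\section{Some basic notions and lemmas}

\begin{Par}
We write $[n]=\{1,\dots,n\}$. For $z\in U^n$, we write $z_I$ for the restriction of $z$ to $I\subseteq[n]$, and $z[i/u]$ for the result of replacing $z_i$ by $u$. Powers of a probability space always carry the product distribution. The \textbf{distance} between two functions on a probability space is $d(f,f')=\Pr(f\neq f')$. Given $0<p\leqslant\frac12$, a \textbf{$p$-space} is a finite probability space in which every point has probability at least $p$.
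\end{Par}

\begin{Lem}\label{thm:entropy}
Let $U$ be a $p$-space, and let $R\subseteq U^n$ have probability at least $\gamma>0$. Call $S\subseteq[n]$ \textbf{biased} for $R$ if $\Pr(R\mid z_S=u)<\frac12\Pr(R)$ for some $u\in U^S$. Then a family of pairwise disjoint biased sets of cardinality at most $2$ has at most $2p^{-4}\ln(1/\gamma)$ members.
\end{Lem}
\begin{proof}
The law of $z$ given $R$ has relative entropy at most $\ln(1/\gamma)$ with respect to the product distribution. This relative entropy is at least the sum of the relative entropies of the marginals on any pairwise disjoint sets of coordinates. If $S$ is biased and $|S|\leqslant2$, then $\Pr(z_S=u\mid R)<\frac12\Pr(z_S=u)$ for some $u$, so the two marginals on $S$ have total variation distance at least $p^2/2$. By Pinsker's inequality, $S$ contributes at least $p^4/2$.
\end{proof}

\begin{Par}\label{par:ES}
By the Efron--Stein decomposition \cite[\S 8.3]{OD}, each function $\varphi:U^n\to\mathbb{R}$ has weights $w_\varphi(S)\geqslant0$, indexed by the nonempty sets $S\subseteq[n]$, such that
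$$\Var\EE[\varphi\mid z_I]=\sum_{\emptyset\neq S\subseteq I}w_\varphi(S)\qquad(I\subseteq[n]).$$
The next lemma will allow us to make these variances small.
\end{Par}

\begin{Lem}\label{thm:partition}
Let $w$ be a nonnegative function on the nonempty subsets of a finite set $N$, with total mass at most $m$, where $m\geqslant1$. Let $0<v\leqslant1$. Then $N$ has a partition into at most $19m^2v^{-2}$ parts, each part $I$ either being a singleton or satisfying $\sum_{\emptyset\neq S\subseteq I}w(S)\leqslant v$.
\end{Lem}
\begin{proof}
Each $i$ with $w(\{i\})>v/4$ forms a part by itself, and there are at most $4m/v$ of these. Group the other elements greedily, closing a group as soon as the total weight of its singletons exceeds $v/4$. We obtain at most $5m/v$ groups, in each of which this total is at most $v/2$. Now colour $N$ at random with $\lceil2m/v\rceil\leqslant 3m/v$ colours. The expected total weight of the monochromatic sets with at least two elements is at most $v/2$. Fix a colouring for which this bound holds, and split each group according to colour.
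\end{proof}

\begin{Lem}\label{thm:tensor}
Let $T$ be a self-adjoint operator on $L^2(U)$ with eigenvalues in $[0,1-\lambda]\cup\{1\}$, and let $E$ be the orthogonal projection onto its fixed space. Let $T_I$ and $E_I$ be the operators on $L^2(U^n)$ that apply $T$ and $E$, respectively, in every coordinate in $I$. Then
$$\langle\varphi,\varphi-T_I\varphi\rangle\geqslant\lambda\langle\varphi,\varphi-E_I\varphi\rangle\qquad(\varphi\in L^2(U^n)).$$
\end{Lem}
\begin{proof}
Both operators are diagonal in the tensor power of an orthonormal eigenbasis of $T$. Each basis vector is either fixed by both, or is annihilated by $E_I$ and has eigenvalue at most $1-\lambda$ for $T_I$.
\end{proof}

\begin{Par}\label{par:hyper}
Let $V$ be a $p$-space, and let $P_\rho$ be the noise operator on $L^2(V^n)$ that independently keeps each coordinate with probability $\rho$ and otherwise resamples it. We shall use the General Hypercontractivity Theorem \cite[Ch.~10]{OD}: if $r>2$, $1/r+1/r'=1$ and $0\leqslant\rho\leqslant(r-1)^{-1/2}p^{1/2-1/r}$, then $\|P_\rho\varphi\|_2\leqslant\|\varphi\|_{r'}$ for all $\varphi$.
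\end{Par}

\begin{Lem}\label{thm:small}
There is $\kappa\in(0,\frac12)$, depending only on $p$, with the following property. Let $U$ and $V$ be $p$-spaces, and let $(z_i,z'_i)$ $(i\in[n])$ be independent random elements of $U\times V$, each having the given marginals and taking every value with probability at least $p^2$. If $B\subseteq U^n$ and $B'\subseteq V^n$ have probability at most $t$, then $\Pr(z\in B,\ z'\in B')\leqslant t^{1+\kappa}$.
\end{Lem}
\begin{proof}
Put $\rho=1-p^2$. The law of $(z_i,z'_i)$ is the sum of $p^2$ times the product distribution and $\rho$ times a distribution $\nu_i$ with the same marginals. Hence, if $(z,z'')$ has law $\bigotimes_i\nu_i$, the probability in question is
$$\EE\bigl[1_B(z)\,(P_\rho1_{B'})(z'')\bigr]\leqslant\|1_B\|_2\,\|P_\rho1_{B'}\|_2.$$
The hypothesis of \ref{par:hyper} holds for $r$ sufficiently close to $2$, and then the right side is at most $t^{1/2+1/r'}$.
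\end{proof}

\begin{Lem}\label{thm:products}
Let $\xi_1,\dots,\xi_r$ be independent random elements of a finite group $G$, each of which takes each of its possible values with probability at least $p$.
\begin{enumerate}
\item Each possible value of $\xi_1\cdots\xi_r$ has probability at least $p^{|G|}$.
\item If the identity is a possible value of every $\xi_t$, then there is $S\subseteq[r]$ with $|S|\leqslant|G|$ such that the ordered product of the $\xi_t$ with $t\in S$ has the same possible values as $\xi_1\cdots\xi_r$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $L_t$ be the set of possible values of $\xi_1\cdots\xi_t$, with $L_0=\{1\}$, and let $\mu_t$ be the least of their probabilities. The numbers $|L_t|$ are nondecreasing, so the set $S$ of those $t$ with $|L_t|>|L_{t-1}|$ has at most $|G|$ elements. We always have $\mu_t\geqslant p\mu_{t-1}$. If $t\notin S$, then $L_t=L_{t-1}a$ for every possible value $a$ of $\xi_t$, so $\mu_t\geqslant\mu_{t-1}$. This proves 1. Under the hypothesis of 2 we have $L_t=L_{t-1}$ for $t\notin S$, and the claim follows by induction on $t$.
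\end{proof}

\section{Commutation and Kronecker products of systems}

\begin{Par}\label{par:data}
We fix $m\geqslant1$ and maps between nonempty finite sets
$$g:X=X_1\times\dots\times X_m\longrightarrow W,\qquad h:Y=Y_1\times\dots\times Y_m\longrightarrow Z.$$
The case of most interest is $g=h$, but the proof requires that we be free to change $h$. Each $X_j$ carries a distribution $\pi_j$ of full support, $X$ carries their product, and $W$ carries its image under $g$. We fix $p$ such that $X$ is a $p$-space, so that each $X_j$ is a $p$-space, and we fix an upper bound $q$ for the cardinalities $|Y_j|$. A \textbf{constant} is a positive number that depends only on $g$, the $\pi_j$, $p$ and $q$, and the notation $O(-)$ refers to such constants.

We call the elements of $X$ \textbf{rows}. An element $x\in X^n$ is a matrix with rows $x_i\in X$ and columns $x^j\in X_j^n$. The entries of a random matrix are independent.
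\end{Par}

\begin{Def}\label{def:system}
A \textbf{system} of arity $n\geqslant1$ consists of functions $f_0:W^n\to Z$ and $f_j:X_j^n\to Y_j$ $(j\in[m])$. We define $\vf:X^n\to Y$ by $\vf(x)=(f_1(x^1),\dots,f_m(x^m))$, and we call
$$f_0\circ g^n,\quad h\circ\vf\;:\;X^n\longrightarrow Z$$
the \textbf{Kronecker products} of the system. Its \textbf{defect} is the distance between its Kronecker products, and it \textbf{commutes} if they are equal.
\end{Def}

\begin{Exa}[\textbf{Commutants}]
Suppose that $g=h:A^m\to A$ and that the $\pi_j$ are equal. An operation $f:A^n\to A$ determines the system $(f,f,\dots,f)$, whose defect we call the \textbf{defect of $f$}. The operations of defect $0$ form the \textbf{commutant} of $g$, also called its centralizer clone.
\end{Exa}

\begin{Exa}[\textbf{Conjunction}]\label{exa:and}
Let $m\geqslant2$, and let $g=h$ be the $m$-ary conjunction on $\{0,1\}$, with uniform distributions. Consider a commuting system in which none of $f_1,\dots,f_m$ vanishes identically. Then $f_0(w)=1$ for some $w$. Using matrices with one column equal to $w$ and all other entries equal to $1$, we find that $f_j(1,\dots,1)=1$ for all $j\in[m]$, and hence that $f_j=f_0$. Thus $f_0$ preserves meets, and each $f_j$ is monotone.

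Now let $f_0=0$, and let each other $f_j$ be the indicator function of $z_1=\dots=z_t=0$, where $t\geqslant 1$. This system has defect $2^{-tm}$, whereas $f_j$ has distance at least $2^{-t}$ from every monotone function. So no general bound can be of smaller order than the $m$-th root of the defect.
\end{Exa}

\section{Commutation via homomorphisms}

The equation $h\circ\vf=f_0\circ g^n$ says that the pair $(g,h)$ is a homomorphism from the $n$-ary operation $\vf$ to the $n$-ary operation $f_0$. This is the analogue for systems of the characterization of commutation in \cite[\S 6]{LW}, applied with the unknown functions in the role of the theory. It allows us to eliminate $f_0$ and to work with one row at a time.

\begin{Prop}\label{thm:hom}
Given $f_j:X_j^n\to Y_j$ $(j\in[m])$, the following are equivalent:
\begin{enumerate}
\item There is a function $f_0$ such that $(f_0,\dots,f_m)$ commutes.
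\item $h\vf(x[i/a])=h\vf(x[i/a'])$ for all $x\in X^n$, all $i\in[n]$, and all rows $a,a'$ with $g(a)=g(a')$.
\end{enumerate}
\end{Prop}
\begin{proof}
Condition 1 says that $h\vf$ is constant on the fibres of $g^n$. Any two matrices in the same fibre are connected within that fibre by changing one row at a time.
\end{proof}

\begin{Def}
Given a function $f$ on $X_j^n$, a coordinate $i$, elements $u,v\in X_j$ and values $b,b'$, we define the \textbf{edge probability}
$$e_i(f;u,v;b,b')=\Pr\nolimits_z\bigl(f(z[i/u])=b\text{ and }f(z[i/v])=b'\bigr).$$
\end{Def}

\begin{Lem}\label{thm:edges}
Let $(f_0,\dots,f_m)$ have defect at most $\eps$. Let $i\in[n]$, let $a,a'\in X$ with $g(a)=g(a')$, and let $b,b'\in Y$ with $h(b)\neq h(b')$. Then
$$\prod_{j=1}^m e_i(f_j;a_j,a'_j;b_j,b'_j)\leqslant2\eps/p.$$
\end{Lem}
\begin{proof}
As the columns are independent, the left side is the probability that $\vf(x[i/a])=b$ and $\vf(x[i/a'])=b'$. These two matrices have the same image under $g^n$, so in this event the Kronecker products differ at one of them. For each of the two matrices this has probability at most $\eps/p$.
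\end{proof}

\begin{Def}\label{def:linked}
The $j$-th \textbf{linkage relation} $\sim_j$ is the equivalence relation on $X_j$ generated by the pairs $(a_j,a'_j)$, where $a$ and $a'$ are rows with $g(a)=g(a')$. We say that $g$ is \textbf{linked} if each $\sim_j$ has just one class.
\end{Def}

\begin{Exa}[\textbf{Linked operations}]\label{exa:linked}
A \textit{Taylor operation} \cite{Ta} is an idempotent operation that satisfies, for each $j$, an identity $g(\dots)=g(\dots)$ in two variables whose sides have different variables in position $j$. Every Taylor operation is therefore linked. Examples include semilattice, Mal'cev and near-unanimity operations. The multiplication of a quasigroup is also linked. A Boolean operation that is not linked determines one of its arguments, and so is a projection or a negated projection.
\end{Exa}

\begin{Par}[\textbf{Resampling rows}]\label{par:resample}
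Let $a$ be a random row, and let $a'$ be a random row in the fibre of $g$ that contains $a$, chosen according to the conditional distribution. The transition operator $T_j$ from $a_j$ to $a'_j$ is the composite of the map $\varphi\mapsto\EE[\varphi(a_j)\mid g(a)]$ with its adjoint, so it is self-adjoint with eigenvalues in $[0,1]$. Since
$$\langle\varphi,\varphi-T_j\varphi\rangle=\tfrac12\,\EE\bigl(\varphi(a_j)-\varphi(a'_j)\bigr)^2,$$
its fixed space consists of the functions that are constant on the classes of $\sim_j$. We fix a constant $\lambda\leqslant1$ such that all the other eigenvalues of all the $T_j$ are at most $1-\lambda$.

Given $I\subseteq[n]$ and a random matrix $x$, the \textbf{$I$-resampling} $x'$ of $x$ is obtained by treating each row in $I$ in this way, independently. Then $x'$ has the same law as $x$, and $g^n(x')=g^n(x)$. Hence for a system of defect at most $\eps$,
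\begin{equation}\label{eq:resample}\Pr\bigl(h\vf(x)\neq h\vf(x')\bigr)\leqslant2\eps.\end{equation}
\end{Par}

\section{The permutations carried by a coordinate}

\begin{Par}[\textbf{Standing hypotheses}]\label{par:standing}
With $\kappa$ as in \ref{thm:small}, define constants
$$K=4mqp^{-4}\ln(1/p),\qquad D_0=\max\{m(2K+2)+6,\ m/\kappa\},\qquad D=D_0+m.$$
Given $\gamma>0$, put $\tau=\gamma^{2K+2}$ and $\theta=\gamma^{D_0}$. Up to and including \ref{thm:regular}, we consider a system $(f_0,\dots,f_m)$ subject to the following conditions:
\begin{enumerate}
\item[(a)] The map $h$ is \textbf{separating}: for each $j$ and all distinct $b,b'\in Y_j$, some choice of the other arguments of $h$ gives different values at $b$ and $b'$.
\item[(b)] For each $j\in[m]$, the function $f_j$ takes every value in $Y_j$ with probability at least $\gamma$.
\item[(c)] The defect is at most $\gamma^D=\theta\gamma^m$.
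\end{enumerate}
We also assume that $\gamma$ is less than a sufficiently small constant. This justifies inequalities such as $O(\gamma\theta)<\theta$, which we use without further comment.
\end{Par}

\begin{Lem}\label{thm:J}
There is a set $J\subseteq[n]$ with $p^{|J|}\geqslant\gamma^K$ such that
$$\Pr(f_j(z)=b\mid z_S=u)\geqslant\gamma/2$$
whenever $j\in[m]$, $b\in Y_j$, $S\subseteq[n]\setminus J$, $|S|\leqslant2$ and $u\in X_j^S$.
\end{Lem}
\begin{proof}
Take a maximal family of pairwise disjoint sets of cardinality at most $2$, each of which is biased for one of the events $f_j=b$, and let $J$ be its union. There are at most $mq$ such events, so $|J|\leqslant4mqp^{-4}\ln(1/\gamma)$ by \ref{thm:entropy}.
\end{proof}

We fix such a set $J$, noting that $|J|=O(\ln(1/\gamma))$, and we write $N=[n]\setminus J$. Given $i\in N$ and $u,v\in X_j$, let us say that a permutation $\beta$ of $Y_j$ has \textbf{error} $\Pr_z(f_j(z[i/v])\neq\beta f_j(z[i/u]))$ along $(i,u,v)$.

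\begin{Lem}\label{thm:onemove}
Let $i\in N$, and let $a,a'$ be rows with $g(a)=g(a')$. Then there are permutations $\beta_j$ of $Y_j$, with error $O(\gamma\theta)$ along $(i,a_j,a'_j)$, such that $h(\beta_1b_1,\dots,\beta_mb_m)=h(b)$ for all $b\in Y$.
\end{Lem}
\begin{proof}
Put $\gamma_1=\gamma/(2q)$ and $\eps_1=3\theta\gamma^m/(p\gamma_1^{m-1})$, so that $\eps_1=O(\gamma\theta)$ and $\eps_1\leqslant\gamma_1$. Call a pair $(b,b')\in Y_j^2$ \textit{heavy} if $e_i(f_j;a_j,a'_j;b,b')\geqslant\gamma_1$, and \textit{frequent} if this probability is at least $\eps_1$. By \ref{thm:J}, every element of $Y_j$ is the first component of a heavy pair, and also the second component of a heavy pair. By \ref{thm:edges}, tuples $b,b'\in Y$ satisfy $h(b)=h(b')$ whenever one of the pairs $(b_j,b'_j)$ is frequent and all the others are heavy.

Suppose that $(b,b')$ and $(b,b'')$ are frequent pairs in $Y_j$. Given any elements $c'_l\in Y_l$ $(l\neq j)$, choose $c_l$ with $(c_l,c'_l)$ heavy. Writing the $j$-th argument first, we obtain
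$$h(b',c')=h(b,c)=h(b'',c').$$
As $h$ is separating, $b'=b''$. Therefore the frequent pairs are all heavy and form the graph of a surjective map $\beta_j:Y_j\to Y_j$, which is thus a permutation. Its error is at most $q^2\eps_1$, and the equation for $h$ follows from the last sentence of the preceding paragraph.
\end{proof}

\begin{Prop}\label{thm:transitions}
There are a number $\eta=O(\gamma\theta)$ and permutations $\beta_{ij}(u,v)$ of $Y_j$, for $i\in N$, $j\in[m]$ and $u\sim_jv$, with the following properties:
\begin{enumerate}
\item $\beta_{ij}(u,v)$ has error at most $\eta$ along $(i,u,v)$.
\item $\beta_{ij}(v,w)\beta_{ij}(u,v)=\beta_{ij}(u,w)$.
\item $\beta_{ij}(u,v)$ commutes with $\beta_{i'j}(u',v')$ whenever $i\neq i'$.
\item If $g(a)=g(a')$, then $h\bigl(\beta_{i1}(a_1,a'_1)b_1,\dots,\beta_{im}(a_m,a'_m)b_m\bigr)=h(b)$ for all $b\in Y$.
\end{enumerate}
\end{Prop}
\begin{proof}
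Join $u$ to $v$ by a path of fewer than $|X_j|$ generating pairs of $\sim_j$, and compose the permutations given by \ref{thm:onemove}. Errors add under composition, so we obtain 1. By \ref{thm:J}, at most one permutation has error less than $\gamma/4$ along $(i,u,v)$. Since $2\eta<\gamma/4$, this uniqueness gives 2, and together with \ref{thm:onemove} it gives 4.

For 3, write $\beta$ and $\beta'$ for the two permutations, and consider the four points obtained from a random $z$ by setting $z_i\in\{u,v\}$ and $z_{i'}\in\{u',v'\}$. Fixing one further coordinate multiplies an error by at most $1/p$. Going around this square in its two directions, we find that with probability at least $1-4\eta/p$,
$$\beta\beta'f_j(z[i/u][i'/u'])=f_j(z[i/v][i'/v'])=\beta'\beta f_j(z[i/u][i'/u']).$$
By \ref{thm:J}, $f_j(z[i/u][i'/u'])$ takes each value with probability at least $\gamma/2>4\eta/p$. Hence $\beta\beta'=\beta'\beta$.
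\end{proof}

\begin{Def}\label{def:equivariant}
Let $I\subseteq N$.
\begin{enumerate}
\item A function $f:X_j^n\to Y_j$ is \textbf{$I$-equivariant} if $f(z[i/v])=\beta_{ij}(z_i,v)f(z)$ whenever $i\in I$ and $z_i\sim_jv$.
\item Two points of $X_j^n$ lie in the same \textbf{$I$-cell} if they agree outside $I$ and their entries are related by $\sim_j$ at each coordinate in $I$.
\item We choose a representative $s_j(u)$ for the $\sim_j$-class of each $u$, using the same representatives for equal relations, and we define
$$\Lambda_j(z)=\prod_{i\in N}\beta_{ij}(s_j(z_i),z_i)\;\in\;\Sym(Y_j).$$
The factors commute by \ref{thm:transitions}(3).
\end{enumerate}
\end{Def}

\begin{Rem}\label{rem:equivariant}
By \ref{thm:transitions}(2) and (3), $\Lambda_j(z[i/v])=\beta_{ij}(z_i,v)\Lambda_j(z)$ whenever $i\in N$ and $z_i\sim_jv$. Hence $f$ is $I$-equivariant if and only if $z\mapsto\Lambda_j(z)^{-1}f(z)$ is constant on $I$-cells. By \ref{thm:transitions}(4), any $I$-equivariant functions $f_1^*,\dots,f_m^*$ satisfy condition 2 of \ref{thm:hom} for all $i\in I$.
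\end{Rem}

\section{The reduction to equivariant functions}

By \ref{thm:transitions}, each $f_j$ is nearly equivariant in each single coordinate of $N$. We now show that it is nearly equivariant in all of them simultaneously.

\begin{Par}\label{par:delta}
Put $\varphi_j(z)=\Lambda_j(z)^{-1}f_j(z)$. For $I\subseteq N$, choose $z\in X_j^n$ at random, choose $\tilde z$ from the conditional distribution on the $I$-cell of $z$, and define
$$\delta_j(I)=\Pr\bigl(\varphi_j(z)\neq\varphi_j(\tilde z)\bigr),\qquad\delta(I)=\sum_{j=1}^m\delta_j(I).$$
For disjoint $I$ and $I'$, resampling first in the $I$-cell and then in the $I'$-cell amounts to resampling in the $(I\cup I')$-cell. Using this and \ref{thm:transitions}(1), we obtain
\begin{equation}\label{eq:subadd}\delta(I\cup I')\leqslant\delta(I)+\delta(I'),\qquad\delta(\{i\})\leqslant m\eta<\theta.\end{equation}

On each $I$-cell, replace $\varphi_j$ by one of its most likely values there, and multiply the result by $\Lambda_j$. By \ref{rem:equivariant} we obtain an $I$-equivariant function $f_j^I$. If the most likely value has conditional probability $t$ on a cell, then two independent samples from that cell give different values with probability between $1-t$ and $1-t^2$. Hence
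\begin{equation}\label{eq:plurality}d(f_j,f_j^I)\leqslant\delta_j(I)\leqslant2\,d(f_j,f_j^I).\end{equation}
\end{Par}

\begin{Def}
A set $I\subseteq N$ is \textbf{light} if
$$\sum_{j=1}^m\;\sum_{b\in Y_j}\Var\Pr(f_j=b\mid z_I)\leqslant\frac{\lambda\gamma^2}{8q}.$$
By \ref{par:ES}, every subset of a light set is light.
\end{Def}

\begin{Lem}\label{thm:gap}
There is no light set $I$ with $\theta\leqslant\delta(I)\leqslant2\theta$.
\end{Lem}
\begin{proof}
Suppose that $I$ is such a set. For each $l\in[m]$ let $B_l\subseteq X_l^n$ be the set on which $f_l\neq f_l^I$. By \eqref{eq:plurality}, each $B_l$ has probability at most $2\theta$, and there is $j$ such that $B_j$ has probability $\mu\geqslant\theta/(2m)$. Let $x$ be a random matrix and $x'$ its $I$-resampling. We shall show that a point of $B_j$ is too often the only exceptional column of $x$ and $x'$.

Firstly, let $\mathcal{A}$ be the event that $x^j\in B_j$ and $x'^{\,j}\notin B_j$. The transition operator from $x^j$ to $x'^{\,j}$ is $(T_j)_I$, and the corresponding projection $E_I$ averages over $I$-cells. The function $r=E_I1_{B_j}$ satisfies $r\leqslant1-1/q$, by the choice of most likely values. Hence \ref{thm:tensor} gives
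$$\Pr(\mathcal{A})\geqslant\lambda\,\EE[r(1-r)]\geqslant\lambda\mu/q.$$

Secondly, let $\mathcal{H}$ be the event that $\Pr_z(f_l(z)=c\mid z_I=x^l_I)\geqslant\gamma/2$ for all $l\neq j$ and all $c\in Y_l$. Since $I$ is light, Chebyshev's inequality and \ref{par:standing}(b) show that $\mathcal{H}$ fails with probability at most $\lambda/(2q)$. Moreover $\mathcal{H}$ is independent of $x^j$, and $\mathcal{A}$ implies $x^j\in B_j$. So
$$\Pr(\mathcal{A}\cap\mathcal{H})\geqslant\lambda\mu/q-\mu\cdot\lambda/(2q)=\lambda\mu/(2q).$$

Thirdly, when $x^j\in B_j$, the values $b=f_j(x^j)$ and $b^*=f_j^I(x^j)$ are distinct. Choose $c=(c_l)_{l\neq j}$, as a function of $(b,b^*)$, such that $h(b,c)\neq h(b^*,c)$, again writing the $j$-th argument first. Let $\mathcal{G}$ be the event that $x^j\in B_j$ and $f_l(x^l)=c_l$ for all $l\neq j$. Condition on the column $x^j$ and on the rows of $x$ and $x'$ indexed by $I$. These data determine $c$, and they determine whether $\mathcal{A}$ and $\mathcal{H}$ occur. The remaining entries of $x$ are still independent with their original laws. Therefore
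\begin{equation}\label{eq:lower}\Pr(\mathcal{A}\cap\mathcal{H}\cap\mathcal{G})\geqslant(\gamma/2)^{m-1}\,\frac{\lambda\mu}{2q}\geqslant c_1\theta\gamma^{m-1}\end{equation}
for a constant $c_1$.

Fourthly, let $l\neq j$. By independence, $\Pr(x^j\in B_j,\ x^l\in B_l)\leqslant4\theta^2$. The pair of columns $(x^j,x'^{\,l})$ satisfies the hypothesis of \ref{thm:small}, because for each row $a$ we have $x_i=x'_i=a$ with probability at least $p^2$. Hence $\Pr(x^j\in B_j,\ x'^{\,l}\in B_l)\leqslant(2\theta)^{1+\kappa}$. Since $\theta^\kappa\leqslant\gamma^m$, the sum of all these probabilities over $l\neq j$ is $O(\theta\gamma^m)$.

Finally, suppose that $\mathcal{A}$ and $\mathcal{G}$ occur and that $x^l,x'^{\,l}\notin B_l$ for all $l\neq j$. Write $\vf^I$ for the map determined by the $f_l^I$. By \ref{rem:equivariant} we have $h\vf^I(x')=h\vf^I(x)$, and so
$$h\vf(x')=h\vf^I(x')=h\vf^I(x)=h(b^*,c)\neq h(b,c)=h\vf(x).$$
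Combining \eqref{eq:resample}, \eqref{eq:lower} and the fourth step, we obtain
$$2\theta\gamma^m\geqslant c_1\theta\gamma^{m-1}-O(\theta\gamma^m),$$
which is false for small $\gamma$.
\end{proof}

\begin{Prop}\label{thm:equivariant}
There are $N$-equivariant functions $f_j^*$ with $d(f_j,f_j^*)\leqslant\gamma\tau^m$ for all $j\in[m]$.
\end{Prop}
\begin{proof}
Let $I$ be light, and build it from the empty set by adding one coordinate at a time. By \eqref{eq:subadd}, if $\delta$ ever reached $\theta$ then it would first do so at a light set on which it is at most $2\theta$, contrary to \ref{thm:gap}. So $\delta(I)<\theta$. By \eqref{eq:subadd}, the same holds when $I$ is a singleton.

Let $w$ be the sum of the weights \pref{par:ES} of the indicator functions of all the events $f_j=b$. Its total mass is at most $m$. By \ref{thm:partition}, $N$ is partitioned into $O(\gamma^{-4})$ sets, each a singleton or light. Hence $\delta(N)=O(\gamma^{-4}\theta)$. As $\theta\leqslant\gamma^6\tau^m$, we get $\delta(N)\leqslant\gamma\tau^m$, and by \eqref{eq:plurality} we can take $f_j^*=f_j^N$.
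\end{proof}

\section{The stability theorem}

The functions $f_j^*$ satisfy condition 2 of \ref{thm:hom} at every coordinate in $N$. It remains to correct them at the coordinates in $J$ while keeping them equivariant.

\begin{Par}
Let $Q\subseteq[m]$ be a nonempty set of indices for which $X_j$, $\pi_j$ and $\sim_j$ are the same, as is automatic when $Q$ is a singleton. Write $U$ for the common space, $Y_Q=\prod_{j\in Q}Y_j$, and $f_Q^*=(f_j^*)_{j\in Q}:U^n\to Y_Q$. We write points of $U^n$ as $(\alpha,y)\in U^J\times U^N$.

Call $b\in Y_Q$ \textbf{common} if $\Pr(f_Q^*=b)\geqslant\tau$. For $i\in J$, call a tuple $(i,u,v,b,b')$ \textbf{common} if $e_i(f_Q^*;u,v;b,b')\geqslant\tau$. A function $t:U^J\to Y_Q$ is \textbf{admissible} if all its values are common and so are all the tuples
$$\bigl(i,\alpha_i,v,t(\alpha),t(\alpha[i/v])\bigr)\qquad(i\in J,\ \alpha\in U^J,\ v\in U).$$
\end{Par}

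\begin{Lem}\label{thm:repair}
There is a function $\tf_Q:U^n\to Y_Q$ with $N$-equivariant components such that $d(f_Q^*,\tf_Q)\leqslant\frac12\gamma^{K+1}$ and $\tf_Q(-,y)$ is admissible for every $y\in U^N$.
\end{Lem}
\begin{proof}
Each $\alpha\in U^J$ has probability at least $p^{|J|}\geqslant\gamma^K$. So a given value or tuple that is not common occurs in $f_Q^*(-,y)$ with probability at most $\gamma^{-K}\tau$ over $y$. There are $O(1+|J|)$ values and tuples in all. Hence $f_Q^*(-,y)$ fails to be admissible with probability $O(\gamma^{K+2}\ln(1/\gamma))$.

Let $G=\prod_{j\in Q}\Sym(Y_j)$, a group of order $O(1)$. Put $\Lambda=(\Lambda_j)_{j\in Q}$, which depends only on $y$, and let $s(y)$ be the tuple of representatives of the entries of $y$. By \ref{rem:equivariant},
$$f_Q^*(\alpha,y)=\Lambda(y)\,k(\alpha,s(y))$$
for some function $k$. For a tuple $\sigma$ of representatives, let $L(\sigma)=\{\Lambda(y)\mid s(y)=\sigma\}$. Call $\sigma$ \textit{good} if $\ell\,k(-,\sigma)$ is admissible for every $\ell\in L(\sigma)$.

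Conditionally on $s(y)=\sigma$, the element $\Lambda(y)$ is a product of independent random elements of $G$ as in \ref{thm:products}, each having the identity as a possible value. By \ref{thm:products}(1), each element of $L(\sigma)$ has conditional probability at least $p^{|G|}$. Therefore
$$\Pr\bigl(s(y)\text{ is not good}\bigr)\leqslant p^{-|G|}\,O\bigl(\gamma^{K+2}\ln(1/\gamma)\bigr)\leqslant\tfrac12\gamma^{K+1}<p^{|G|}.$$
By \ref{thm:products}(2), each $\sigma$ has a set of at most $|G|$ coordinates such that $L(\sigma)\subseteq L(\sigma')$ for every $\sigma'$ that agrees with $\sigma$ on this set. The probability that $s(y)$ agrees with $\sigma$ there is at least $p^{|G|}$, so some such $\sigma'$ is good. Choose one for each $\sigma$, taking $\sigma'=\sigma$ when $\sigma$ is good. Then $\tf_Q(\alpha,y)=\Lambda(y)\,k(\alpha,s(y)')$ has the required properties.
\end{proof}

\begin{Prop}\label{thm:regular}
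Under the hypotheses of \ref{par:standing}, there are $N$-equivariant functions $\tf_1,\dots,\tf_m$ that satisfy the conditions of \ref{thm:hom} and have $d(f_j,\tf_j)\leqslant\gamma^{K+1}$. If $X_j$, $\pi_j$ and $\sim_j$ are independent of $j$, then we can also arrange that every value of $z\mapsto(\tf_1(z),\dots,\tf_m(z))$ is a value of $z\mapsto(f_1(z),\dots,f_m(z))$.
\end{Prop}
\begin{proof}
Apply \ref{thm:repair} to each singleton $Q$, or to $Q=[m]$ under the additional hypothesis. The bound on the distances follows from \ref{thm:equivariant}. Condition 2 of \ref{thm:hom} holds for $i\in N$ by \ref{rem:equivariant}.

Let $i\in J$, let $g(a)=g(a')$, and let $b$ and $b'$ be the values of $\tilde{\vf}$ at $x[i/a]$ and $x[i/a']$. By admissibility, $e_i(f_j^*;a_j,a'_j;b_j,b'_j)\geqslant\tau$ for every $j$. The system $(f_0,f_1^*,\dots,f_m^*)$ has defect at most $(m+1)\gamma\tau^m<p\tau^m/2$. So $h(b)=h(b')$ by \ref{thm:edges}.

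Finally, when $Q=[m]$, each value of $\tf_Q$ is taken by $f_Q^*$ with probability at least $\tau$. As $f_Q^*$ has distance at most $m\gamma\tau^m<\tau$ from $(f_j)_{j\in Q}$, the latter function takes that value too.
\end{proof}

We now drop the standing hypotheses.

\begin{ThmSub@dummy}\end{ThmSub@dummy}
\begin{Thm}\label{thm:main}
Let $g$, $h$ and the $\pi_j$ be as in \ref{par:data}. There are constants $C,c>0$ such that for every $n$ and every system $(f_0,\dots,f_m)$ of arity $n$ and defect $\eps$, there is a commuting system $(\tf_0,\dots,\tf_m)$ with
$$d(f_j,\tf_j)\leqslant C\eps^c\qquad(0\leqslant j\leqslant m).$$
If $X_j$, $\pi_j$, $\sim_j$, $Y_j$ and $f_j$ are independent of $j\in[m]$, then we can take $\tf_1=\dots=\tf_m$.
\end{Thm}
\begin{proof}
If $\eps=0$ there is nothing to prove. Since commuting systems of constant functions exist, we may enlarge $C$ and assume that $\eps$ is less than a small constant. Let $L=mq$ and $c=(D+1)^{-L-1}$, and put $\gamma_t=\eps^{c(D+1)^t}$ for $0\leqslant t\leqslant L+1$. Thus $\gamma_0=\eps^c$ and $\gamma_{L+1}=\eps$. One of the $L+1$ disjoint intervals $[\gamma_{t+1},\gamma_t)$ contains none of the numbers $\Pr(f_j=b)$ with $j\in[m]$ and $b\in Y_j$. Fix such a $t$ and put $\gamma=\gamma_t$, so that $\eps\leqslant\gamma^{D+1}$ and $\gamma\leqslant\eps^c$.

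Call $b\in Y_j$ \textit{retained} if $\Pr(f_j=b)\geqslant\gamma$. Every other value has probability less than $\gamma^{D+1}$. Modify each $f_j$ by replacing these other values with a fixed most likely value, which is retained, making the same choice for equal functions. The resulting system has defect at most $(L+1)\gamma^{D+1}\leqslant\gamma^D$.

Identify two retained elements of $Y_j$ if $h$ takes the same value on them for every choice of retained elements in its other arguments, and let $\bar Y_j$ be the set of classes. Changing one argument at a time, we see that $h$ induces a map $\bar h:\prod_j\bar Y_j\to Z$, and $\bar h$ is separating. The modified functions, followed by the quotient maps, satisfy the hypotheses of \ref{par:standing} for $\bar h$. Let $\bar f_j:X_j^n\to\bar Y_j$ be the functions then supplied by \ref{thm:regular}.

Define $\tf_j(z)=f_j(z)$ if $f_j(z)$ lies in the class $\bar f_j(z)$, and otherwise let $\tf_j(z)$ be any element of that class. Under the additional hypothesis we instead define a single function $\tf$. By the second part of \ref{thm:regular}, the classes $\bar f_1(z),\dots,\bar f_m(z)$ have a common element, and we let $\tf(z)$ be one, choosing $f(z)=f_1(z)$ whenever possible. In either case the functions obtained satisfy the conditions of \ref{thm:hom} for $h$, so some $\tf_0$ completes them to a commuting system. Since $d(f_0,\tf_0)\leqslant\eps+\sum_{j\in[m]}d(f_j,\tf_j)$, we have
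\begin{equation}\label{eq:fine}d(f_j,\tf_j)=O(\gamma^{K+1})\qquad(0\leqslant j\leqslant m).\end{equation}
As $\gamma\leqslant\eps^c$, the result follows.
\end{proof}

\section{Commutants}

Let $A$ be a finite set with a distribution $\pi$ of full support, and take $g=h:A^m\to A$ with all $\pi_j=\pi$. We say that $g$ is \textbf{balanced} if it carries $\pi^m$ to $\pi$.

\begin{Cor}\label{cor:bool}
Suppose that $g$ is linked, or that $A=\{0,1\}$. Then there are constants $C,c>0$ such that every system $(f_0,f,\dots,f)$ of defect $\eps$ lies within distance $C\eps^c$, in each component, of a commuting system $(\tf_0,\tf,\dots,\tf)$.
\end{Cor}
\begin{proof}
For linked $g$ this is \ref{thm:main}. Otherwise, by \ref{exa:linked}, $g(a)=\sigma(a_j)$ for some $j$ and some permutation $\sigma$, and we can take $\tf=f$ and $\tf_0=\sigma\circ f\circ(\sigma^{-1})^n$.
\end{proof}

\begin{Thm}\label{thm:commutant}
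Suppose that $g$ is linked, and that it is idempotent or balanced. Then there are constants $C,c>0$ such that every operation $f:A^n\to A$ of defect $\eps$ lies within distance $C\eps^c$, with respect to $\pi^n$, of a member of the commutant of $g$.
\end{Thm}
\begin{proof}
Since projections lie in the commutant, we may assume that $\eps$ is positive and small. Apply the proof of \ref{thm:main} to $(f,f,\dots,f)$, obtaining a commuting system $(\tf_0,\tf,\dots,\tf)$, and retain the notation of that proof. If $g$ is idempotent, then matrices with all columns equal show that $\tf_0=\tf$, and we are done.

Suppose that $g$ is balanced. Let $B$ be the set of all $z\in A^n$ such that $\tf_0(z)$ fails to lie in one of the classes $\bar f_1(z),\dots,\bar f_m(z)$. On $B$ we have $\tf_0\neq\tf$. All the distances in \eqref{eq:fine} are now taken with respect to $\pi^n$, so $\Pr(B)=O(\gamma^{K+1})$.

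Since $g$ is linked and $\bar f_j$ is $N$-equivariant, $\bar f_j(z)$ is determined by $z_J$ and $\Lambda_j(z)$. A balanced operation is surjective, so $g$ has a section $(\sigma_1,\dots,\sigma_m):A\to A^m$, and
$$\tf_0(z)=\bar h\bigl(\bar f_1(\sigma_1\circ z),\dots,\bar f_m(\sigma_m\circ z)\bigr).$$
Hence membership in $B$ is determined by $z_J$ and the element $(\Lambda_j(z),\Lambda_j(\sigma_j\circ z))_{j\in[m]}$ of a group $G$ of order $O(1)$. This element is a product of independent factors, one for each coordinate in $N$. By \ref{thm:products}(1), if $B$ were nonempty then
$$\Pr(B)\geqslant p^{|J|}p^{|G|}\geqslant p^{|G|}\gamma^K,$$
which is impossible for small $\gamma$. So $B$ is empty, and for every matrix $x$,
$$g\bigl(\tf_0(x^1),\dots,\tf_0(x^m)\bigr)=\bar h\bigl(\bar f_1(x^1),\dots,\bar f_m(x^m)\bigr)=\tf_0(g^n(x)).$$
Thus $\tf_0$ lies in the commutant, and it is close to $f$ by \eqref{eq:fine}.
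\end{proof}

\begin{Exa}[\textbf{Taylor operations and quasigroups}]
By \ref{exa:linked}, the preceding theorem applies to every Taylor operation on a finite set, for every distribution of full support. In particular it applies to the meet of any finite semilattice, and so to Boolean conjunction. It also applies to the multiplication of any finite quasigroup, with the uniform distribution.
\end{Exa}

\begin{Par}\label{par:RS}
In order to show that the hypothesis on the linkage relations in \ref{thm:main} cannot be omitted, we use the construction of Ruzsa and Szemer\'edi \cite{RS}, which is based on Behrend's sets \cite{Be}. As $M\to\infty$, it provides tripartite graphs with three parts of size $M$ whose triangles are pairwise edge-disjoint and number $M^{2-o(1)}$.
\end{Par}

\begin{Thm}\label{thm:counter}
There is a ternary operation $g$ on a set $A$ of $560$ elements with the following property, for the uniform distribution. For $M=2^\ell\to\infty$ there are operations $f$ of defect at most $6/M$ such that $d(f,\tf)\geqslant M^{-o(1)}$ for every commuting system $(\tf_0,\tf,\tf,\tf)$. In particular, the distance to the commutant of $g$ is not bounded by $C\eps^c$ for any $C,c>0$.
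\end{Thm}
\begin{proof}
Let $P=\{0,1\}^3\setminus\{(1,1,1)\}$, $A=\{0,1\}^3\times P\times[10]$ and $U=\{0,1\}^2\times\{0,1\}$. For $j\in[3]$, define a surjection $u_j:A\to U$ by sending $(v,e,t)$ to the pair consisting of $v$ with its $j$-th bit deleted, and $e_j$. Since $|U^3|=512$, there is an injection $\iota:U^3\to A$. Let
$$g(a_1,a_2,a_3)=\iota\bigl(u_1(a_1),u_2(a_2),u_3(a_3)\bigr).$$

Take a graph as in \ref{par:RS} whose three parts are copies of $\{0,1\}^\ell$, and choose $n\geqslant\ell$ with $(512/560)^n\leqslant1/M$. For $z\in A^n$, the first components of $z_1,\dots,z_\ell$ specify a vertex $v_j$ in each part. Let $e_j(z)\in\{0,1\}$ record whether the two vertices other than $v_j$ are adjacent. This depends only on $u_j\circ z$, so we can define $\psi_j:U^n\to U$ by $\psi_j(u_j\circ z)=((0,0),e_j(z))$.

Call $z$ \textit{ordinary} if it lies outside $(\operatorname{im}\iota)^n$ and $v_1v_2v_3$ is not a triangle. There are at most $M^2$ triangles, so $z$ is ordinary with probability at least $1-2/M$. For ordinary $z$ put $f(z)=((0,0,0),e(z),1)$. On $(\operatorname{im}\iota)^n$ put
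$$f\bigl(\iota^n(y^1,y^2,y^3)\bigr)=\iota\bigl(\psi_1(y^1),\psi_2(y^2),\psi_3(y^3)\bigr)\qquad(y^j\in U^n),$$
and define $f$ arbitrarily elsewhere. The Kronecker products agree on every matrix with three ordinary columns, so $f$ has defect at most $6/M$.

Now let $(\tf_0,\tf,\tf,\tf)$ commute. As $\iota$ is injective, $u_j(\tf(z))$ depends only on $u_j\circ z$. Let $\tilde e(z)$ be the $P$-component of $\tf(z)$, and fix all the data in $z$ except $v_1,v_2,v_3$. Then $\tilde e_j$ does not depend on $v_j$, so $\tilde e$ describes a tripartite graph. This graph has no triangles, because $(1,1,1)\notin P$. It therefore differs from the given graph in $M^{2-o(1)}$ edges. Averaging over the fixed data gives $d(e,\tilde e)\geqslant M^{-o(1)}$, and hence $d(f,\tf)\geqslant M^{-o(1)}-2/M$.
\end{proof}

\begin{Rem}\label{rem:open}
The preceding theorem rules out a polynomial bound for arbitrary commutants, but not a weaker bound that tends to $0$ with the defect. Its proof indicates that such a bound would entail the triangle removal lemma, and we leave its existence open. We have also used the independence of the columns in an essential way in \ref{thm:gap}, so our results do not settle the stability of arbitrary predicates over larger alphabets, as considered in \cite{AF}.
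\end{Rem}

\end{document}
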